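\documentclass[pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Logarithmic suppression of the exact N\'eel temperature in the
dimensional crossover of lattice fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the half-filled repulsive Fermi-Hubbard model on square layers
with hopping $t$, coupled by a hopping $t_z$. Dynamical mean-field theory
(DMFT) gives a N\'eel temperature that stays finite as $t_z\to0$ and, at
weak coupling, even grows. We prove that for every $U>0$ the exact N\'eel
temperature obeys $T_N\le CJ/\ln(c_Ut/t_z)$ at small $t_z$, where
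$J=\min(t,t^2/U)$, $c_U$ depends only on $U/t$, and $C$ is an absolute
constant. We also prove that the staggered susceptibility of a single layer
grows at most like $e^{CJ/T}$. Both bounds have the form predicted by the
nonlinear sigma model. The proof combines a renormalization inequality for
the spin stiffness, derived from non-Abelian Ward identities, with a
criterion for a gap in the Lee-Yang zeros.
\end{abstract}

\maketitle

\section{Introduction}

An optical lattice can be tuned continuously from a cubic geometry to a
stack of independent planes. Golubeva, Sotnikov, and Hofstetter~\cite{GSH}
followed the antiferromagnetic transition of two-component fermions through
this crossover with DMFT. They found that reducing the interlayer hopping
$t_z$ lowers the critical temperature at strong coupling and raises it at
weak coupling. Their critical temperature remains finite at $t_z=0$, where
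they interpret it as the onset of short-range correlations. Cluster and
quantum Monte Carlo calculations have since included nonlocal
fluctuations~\cite{Imriska,Ibarra}. At large anisotropy one expects
$T_N\propto1/\ln(t/t_z)$. This expectation rests on the perturbative
renormalization of the sigma model~\cite{Polyakov,CHN}, on approximate
theories of the Hubbard model~\cite{Dare}, and on simulations of the
Heisenberg model~\cite{Yasuda}.

Much less has been proved. The crossover is under rigorous control within
Hartree-Fock theory~\cite{LL}. Ground-state order at large $U$ was recently
obtained for the square and the cubic lattice~\cite{MS}, in the first case
using Ref.~\cite{Chadha}. A single layer has no order at $T>0$, and its
correlations are bounded by a power law~\cite{MW,KT}. These two facts do not
even imply that $T_N\to0$ as $t_z\to0$. They hold equally for $XY$ layers,
whose ordering temperature does not tend to zero. A proof must use that spin
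rotations do not commute. For classical spins in two dimensions this has
recently led to proofs of exponential decay~\cite{OAI,DHY}.

Here we prove the logarithmic upper bound for the fermionic model itself, at
every interaction strength and with the superexchange scale as prefactor. We
know of no earlier proof that its N\'eel temperature vanishes in the
crossover. The mechanism is that of Polyakov~\cite{Polyakov}. As far as we
recall, identities for two noncommuting rotations also underlie the
classical proof in Ref.~\cite{OAI}. The Lee-Yang property of the Hubbard
model is due to Rayudu {\it et al.}~\cite{RMZT}, and correlation
inequalities were derived from real stability in Ref.~\cite{MS}. The new
ingredients are a form of the stiffness bound that can be iterated in a
quantum system and the criterion that converts it into a Lee-Yang gap.

\section{System and Model}

The Hamiltonian on a periodic lattice $\Lambda$ with even side lengths is
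\begin{equation}\label{H}
H=-\sum_{\langle xy\rangle,\sigma}t_{xy}
(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})
+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)
-2h\sum_x\epsilon_xS^1_x .
\end{equation}
The hopping is $t$ within the layers and $t_z\ge0$ between them. The sign
$\epsilon_x=\pm1$ distinguishes the sublattices, and
${\bf S}_x=\frac12c_x^\dagger\boldsymbol\sigma c_x$. We set $t=k_B=1$,
$\beta=1/T$, and $J=\min(1,1/U)$.

Let $Z(h)=\Tr e^{-\beta H}$ and
$m(h)=|\Lambda|^{-1}\sum_x\epsilon_x\langle S_x^1\rangle$. The N\'eel
temperature $T_N$ is the supremum of the temperatures at which
$\lim_{h\downarrow0}\lim_{\Lambda}m(h)>0$. It is zero if there are none.

\section{Method}\label{method}

Most of the analysis concerns one layer in a very weak field $h>0$. The
large parameter is $b=\beta+b_0$, with $b_0=b_0(U)$ sufficiently large.
Operators are localized to the range $r=b^p$, where $p$ is a large absolute
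constant fixed in Sec.~\ref{finish}. The constants $C,c>0$ may change from
line to line and may depend on $p$, but not on $U$, $\beta$, or the volume.

All regions have side at most $e^{b^2}$, and the layer is larger than all of
them. An error is \emph{negligible} if it is at most $\exp(b^q-\sqrt r)$
with $q$ independent of $p$. Operators are even in the fermions unless
stated otherwise. An edge $e=(x,x+\hat\mu)$ is located at $x$.

{\it Twists.} Given $A_e\in\mathbb R^3$, replace $c_x^\dagger c_y$ on the
edge $e=(x,y)$ by $c_x^\dagger e^{iA_e\cdot\boldsymbol\sigma/2}c_y$. Write
$\rho(A)=e^{-\beta H(A)}$. For an edge field $\alpha$ define the commuting
derivatives
\[
\xi(\alpha)=\sum_e\alpha_e\cdot\frac{\partial}{\partial A_e},
\]
and write $\xi^a(\alpha)$ for a scalar field $\alpha$ along the spin axis
$a$. Polynomials in $\xi$ are evaluated at $A=0$ and have degree at most
four. We use the bilinear pairing
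$(\alpha,\gamma)=\sum_e\alpha_e\cdot\gamma_e$ and the norm
$\|\alpha\|^2=(\alpha^*,\alpha)$. A site function multiplies an edge field
through its average over the two endpoints. With this convention the product
rule for the lattice gradient is exact.

{\it Local operators.} Hastings' identity~\cite{Hastings} states that, for
any parameter of $H$,
\begin{equation}\label{BP}
\partial\rho=\tfrac12\{j,\rho\},\qquad
j=-\beta\int dt\,f_\beta(t)\,e^{itH}(\partial H)e^{-itH}.
\end{equation}
Here $f_\beta$ is the probability density with Fourier transform
$\tanh(\beta\omega/2)/(\beta\omega/2)$. It decays exponentially on the scale
$\beta$.

Let $j_e$ be this operator for the parameter $A_e$, with $H$ restricted to
distance $r$ from $e$. Put $j(\alpha)=\sum_e\alpha_e\cdot j_e$ and
$D_eO=\partial O/\partial A_e+\frac12\{j_e,O\}$. Define
$\cN[\xi_{e_1}\cdots\xi_{e_k}]$ as the symmetrization of
$D_{e_1}\cdots D_{e_k}1$ at $A=0$, and extend $\cN$ linearly. Three
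properties hold.
\begin{enumerate}
\item[(N1)] The image of a monomial is Hermitian, has norm at most $b^C$,
and is supported within $r$ of its edges. Also $\cN[\xi_e]=j_e$.
\item[(N2)] The image factorizes over groups of edges that are more than
$2r$ apart.
\item[(N3)] If $O$ is supported farther than $r$ from the edges of $P$,
then $\langle O\,\cN[P]\rangle=P\,\Tr[O\rho(A)]/Z$, up to a negligible
multiple of $\|O\|$.
\end{enumerate}
The first two follow from the definition. For the third, the Lieb-Robinson
bound~\cite{NSY} makes the truncation error in Eq.~(\ref{BP}) exponentially
small in $r/b$, uniformly in real $A$. Derivatives of this error of any
fixed order are bounded by a power of $b$. By interpolation its first three
derivatives are therefore negligible, and (N3) follows by repeated
differentiation. The same construction applies to other Hermitian
perturbations of $H$.

{\it Inequalities that can be multiplied.} For a region $F$, let $F^+$ be
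its $r$-neighborhood. Let $F^-$ consist of its sites farther than $r$ from
the complement. Sites farther than $20r$ from the complement are called
\emph{deep}. We write $O\equiv_F0$, and call $O$ \emph{null}, if
$\langle BOB'\rangle$ is a negligible multiple of $\|B\|\|B'\|$ for all
$B,B'$ supported outside $F^-$.

For a Hermitian matrix $G$ of operators on $F^+$, we write $G\succeq_F0$ if
$G$ is a positive matrix of operators on $F^+$ plus a matrix of null
operators. Inequalities between operator-valued Hermitian forms are always
meant in this matrix sense. The relation survives enlarging $F$.

If $F$ and $F'$ are more than $2r$ apart, then
\begin{equation}\label{product}
G\succeq_F0,\quad G'\succeq_{F'}0\quad\Longrightarrow\quad
G\otimes G'\succeq_{F\cup F'}0 .
\end{equation}
Indeed, the positive parts have commuting entries, and a null operator times
an outside operator is null. The norms of the factors enter the errors and
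are controlled in Sec.~\ref{finish}.

We say that $O$ is \emph{bounded by $\eta$ on $F$} if
$\pm\re O\preceq_F\eta$ and $\pm\im O\preceq_F\eta$. Such bounds add. By
Eq.~(\ref{product}) they multiply over separated regions, up to a factor
two. A Hermitian $d\times d$ matrix with entries bounded by $\eta$ is
$\preceq_FCd^2\eta$.

{\it Ward identities.} An infinitesimal spin rotation by angles
$f_x\in\mathbb R^3$ changes the twist by
\[
\nabla f+f\times A+\tfrac1{12}A\times(A\times\nabla f)+O(A^4).
\]
At $h=0$ it leaves $\Tr[O\rho(A)]$ invariant if $O$ is supported away from
$f$. Let $R_f$ be the derivation with $R_f\xi(\alpha)=\xi(f\times\alpha)$.
Let $R_f'$ replace a pair of factors $\xi(\alpha)\xi(\gamma)$, in all
possible ways, by
$\frac1{12}\xi(\alpha\times(\gamma\times\nabla f)
+\gamma\times(\alpha\times\nabla f))$. Differentiating the invariance gives,
for $f$ supported deep in $F$ and $\deg P\le3$,
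\begin{equation}\label{ward}
\cN\big[(\xi(\nabla f)+R_f+R'_f)P\big]+E_h\equiv_F0 .
\end{equation}
The edges of $P$ need not be deep. Those not linked to the support of $f$ by
steps of length at most $2r$ factor out by (N2), and (N3) applies to the
rest.

The operator $E_h$ comes from rotating the staggered field. In every use
below its norm is at most $h(b\ell_*)^C$, where $\ell_*$ is the largest side
of a square on which Eq.~(\ref{ward}) is applied. We take $h$ to be a
sufficiently large negative power of $b\ell_*$. Then $E_h$ is smaller than
all other error terms that we display.

{\it Block variables.} For a field that is supported on a rectangle with
sides at most $s$ and is Lipschitz inside it, put
\[
|\alpha|_*=s\|\alpha\|_\infty+s^2\,{\rm Lip}(\alpha).
\]
A \emph{standard kernel} assigns operators to tuples of at most four
labelled edges with spin indices, and to their subtuples. It must have the
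support, norm, and factorization properties in (N1) and (N2), and it must
equal $j_e$ on a single edge.

\begin{lemma}\label{moments}
A standard kernel summed against $\alpha_1,\dots,\alpha_k$ is bounded by
$b^C\prod_i|\alpha_i|_*$ on the union of their rectangles.
\end{lemma}

The following property is the one that we renormalize. We say that
$\mathsf S(\ell,K)$ holds if, for every square $F$ of side $\ell$, there are
operators $Y_F(a)$ on $F^+$ such that
\begin{equation}\label{S}
Y_F(a)\equiv_Fj(a),\qquad
Y_F(a)^\dagger Y_F(a)\preceq_F\cN[\xi(a^*)\xi(a)]+K\|a\|^2 .
\end{equation}
Here $a$ runs over the six-dimensional complex space of constant fields on
$F$, and $Y_F$ is linear in $a$. Taking the expectation value shows that the
stiffness of the square against a uniform twist is at most $KT$.

Let $P\star Q$ be the sum over all partial contractions between factors of
$P$ and factors of $Q$, including the empty contraction. A contracted pair
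$\xi(\alpha),\xi(\gamma)$ contributes $K(\alpha,\gamma)$. Let $P^*$ be the
complex conjugate of $P$.

\begin{lemma}\label{block}
Assume $\mathsf S(\ell,K)$ with $K\le b^2$. Let $F$ be a square of side
$M\ell$ with $4\le M\le\ell/r$. Let $\alpha_1,\dots,\alpha_d$ be Lipschitz
fields on $F$ with $|\alpha_i|_*\le1$. There is a linear map $\cL$, from
polynomials of degree at most two in the formal variables $\xi(\alpha_i)$ to
operators on $F^+$, such that
\begin{equation}\label{lift}
\cL P\equiv_F\cN[P],\qquad
(\cL P)^\dagger\cL P\preceq_F\cN[P^*\star P]+\frac{(bd)^C}{M}|P|^2 .
\end{equation}
Here $|P|$ is the Euclidean norm of the coefficients.
\end{lemma}

The lemmas are proved in Appendices~\ref{appA} and~\ref{appB}.

\section{Results}

\begin{theorem}
There is an absolute constant $C$, and for each $U>0$ a constant $c_U>0$,
with the following property. Let $T>0$ and
\[
\Delta=c_Ue^{-CJ/T},\qquad 0\le t_z\le\Delta .
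\]
For all sufficiently large lattices, $Z(h)$ has no zeros in the complex disk
$|h|<\Delta$, and $0\le m(h)\le h/\Delta$ for $h\ge0$. Consequently,
\begin{equation}\label{main}
T_N\le\frac{CJ}{\ln(c_U/t_z)}\qquad(0<t_z<c_U).
\end{equation}
\end{theorem}

\subsection{Renormalization of the spin stiffness}

The starting value of $K$ is set by the kinetic energy, which is of order
$J$. The following statement is derived in Appendix~\ref{appC}.

\begin{proposition}\label{start}
$\mathsf S(\ell,K_0)$ holds with $K_0=C(\beta J+1)$ for
$b^C\le\ell\le e^{b^2}$.
\end{proposition}

A fixed fraction of the stiffness is then lost within $O(K+\ln b)$ doublings
of the length.

\begin{proposition}\label{step}
There is $c_1>0$, independent of $p$, such that for $b^{-4}\le K\le b^2$ the
property $\mathsf S(\ell,K)$ implies $\mathsf S(M\ell,(1-c_1)K)$. Here
$M=\lceil(2^\nu b)^C\rceil$ with $\nu=\lceil K\rceil$, and $M\le\ell/r$ is
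assumed.
\end{proposition}

\begin{proof}
Let $F$ have side $L=M\ell$. Fix a smooth complex function $\psi$, compactly
supported in the open unit square, with $\int\im(\psi^*\nabla\psi)=\hat\mu$.
To each dyadic subsquare of $F$ with corner $x_0$ and side $s=2^{-k}L$,
$0\le k<\nu$, attach the function $\phi(x)=\sqrt s\,\psi((x-x_0)/s)$. Sums
over $\phi$ and $\chi$ run over these functions. Define
\begin{equation}
\Xi=\sum_\phi\big[\xi^1(\nabla\phi^*)\,\xi^2(\nabla\phi)
+\xi^3(\phi^*\nabla\phi)\big],\qquad X=\frac{\Xi-\Xi^*}{2i}.
\end{equation}

Write $P\approx Q$ if $P-Q$ is a combination of terms
$(\xi(\nabla f)+R_f)P'$. For example,
$\xi^a(\nabla g)\xi^a(\alpha)\approx0$. At most $2^{C\nu}$ fields occur
below. After division by their natural powers of $L$, they satisfy
$|\cdot|_*\le2^{C\nu}$. A field produced by $R_f'$ is smaller by a factor
$L^{-2}$. By Eq.~(\ref{ward}) and Lemma~\ref{moments}, each use of $\approx$
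inside $\cN$ therefore costs an operator bounded by $\eta L^2$, where
$\eta=(2^\nu b)^C/M$. The error in Eq.~(\ref{lift}) has the same size.

Let $R^a_\phi$ denote $R_f$ for $f=\phi$ along the axis $a$. Two applications
of the Ward identity give
\begin{equation}\label{twice}
\Xi\,P\approx\sum_\phi R^2_\phi R^1_{\phi^*}P .
\end{equation}
The case $P=1$ gives $X\approx0$. For linear $P$ the right side depends only
on $|\phi|^2$, so it is the same for $\Xi$ and $\Xi^*$. Hence
$X\xi(\alpha)\approx0$. The case $P=\Xi^*$ gives
\begin{align}
\Xi\,\Xi^*&\approx\sum_{\phi,\chi}\big[
-\xi^3(\phi\nabla\chi)\,\xi^3(\phi^*\nabla\chi^*)
+\xi^1(\nabla\chi)\,\xi^1(|\phi|^2\nabla\chi^*)\big]\nonumber\\
&\approx-\sum_{\phi,\chi}\xi^3(\gamma_{\phi\chi}^*)\,
\xi^3(\gamma_{\phi\chi}).\label{minus}
\end{align}
Here $\gamma_{\phi\chi}=\phi\nabla\chi$ if $s_\phi\le s_\chi$, and
$\gamma_{\phi\chi}=-\chi\nabla\phi$ otherwise. The two expressions differ by
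a gradient.

Each point lies in one square of each generation, so
\begin{equation}\label{sizes}
\Big\|\sum_\phi\phi^*\nabla\phi\Big\|^2\le C\nu^2L^2,\quad
\sum_{\phi,\chi}\|\gamma_{\phi\chi}\|^2\le C\nu L^2,\quad
\sum_{\phi,\chi}|(\nabla\phi^*,\nabla\chi)|^2\le C\nu L^2 .
\end{equation}
For nested squares with $s_\phi\le s_\chi$, the second estimate uses
$|\gamma_{\phi\chi}|^2\le Cs_\phi/s_\chi$. The third uses
$|(\nabla\phi^*,\nabla\chi)|^2\le Cs_\phi^5/s_\chi^3$, which follows by
summation by parts.

Now consider
\[
\Xi^*\star\Xi+\sum_{\phi,\chi}\xi^3(\gamma_{\phi\chi}^*)\star
\xi^3(\gamma_{\phi\chi}).
\]
The uncontracted terms cancel by Eq.~(\ref{minus}). A single contraction
between two quadratic terms leaves a product of two gradients along one
axis, which is $\approx0$. Quadratic and linear terms do not contract,
because their axes differ. What remains is a number, which by
Eq.~(\ref{sizes}) is at most $C(K\nu^2+K^2\nu)L^2$.

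The right side of Eq.~(\ref{lift}) is a positive form, so the terms with
$\gamma_{\phi\chi}$ can be dropped. The same estimate holds with $\Xi$ and
$\Xi^*$ exchanged. The parallelogram identity then gives
\begin{equation}\label{XX}
\cN[X\star X]\preceq_FC(K\nu^2+K^2\nu+\eta)L^2 .
\end{equation}

Cyclic permutations of the spin axes and the two choices of $\hat\mu$ give
six polynomials $X_i$, one for each constant unit field $a_i$. By the
Cauchy-Schwarz inequality for the positive form in Eq.~(\ref{lift}), the
bound (\ref{XX}) also holds for the matrix $\cN[X_i\star X_k]$. The cross
terms are
\[
\xi(a_i)\star X_k\approx K\nu L^2\delta_{ik}+O(\eta L^2).
\]
Here only the contraction with the linear part of $X_k$ survives, and it is
a Riemann sum for the integral that normalizes $\psi$.

Put $P_i=\xi(a_i)-\lambda X_i$. The term $R_f'$ does not occur in the
identity $X_i\approx0$. Thus $\cL P_i$ differs from $j(a_i)$ by a null
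operator and a term $E_h$. Subtract the latter and call the result
$Y_F(a_i)$. By Lemma~\ref{block}, Eq.~(\ref{S}) holds on $F$ with the
constant
\[
K-2\lambda K\nu+C_2\lambda^2(K\nu^2+K^2\nu)+C\eta .
\]
The constant $C_2\ge1$ depends only on $\psi$. Since $\nu\ge K$, the choice
$\lambda=1/(2C_2\nu)$ gives at most $K-K/(2C_2)+C\eta$. A sufficiently large
exponent in $M$ makes $C\eta\le K/(4C_2)$.
\end{proof}

\subsection{Zeros of the partition function}

A small stiffness at one weak field controls all weaker fields and also a
weak interlayer hopping. Put $R=\lceil h^{-2}\rceil$ and
$\theta_x=\max(0,1-\|x\|_\infty/R)$. For one layer define
\[
\Upsilon=-\xi^3(\nabla\theta)^2\,\ln\Tr\rho(A).
\]

\begin{proposition}\label{gap}
Let $0<h\le b^{-2}$ and $R\le e^{b^2}$, and suppose that
$\Upsilon\le Cb^{-4}$. For $t_z\le h/4$, all zeros of the partition function
of the layered system are imaginary and have modulus at least $h/2$.
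\end{proposition}

The proof is given in Appendix~\ref{appD}.

\subsection{Bound on the N\'eel temperature}\label{finish}

Start from Proposition~\ref{start} at the length $\ell_0=b^CM_0$, where $M_0$
is the scale factor belonging to $K_0$. Apply Proposition~\ref{step} until
$K\le b^{-4}$. The scale factors do not increase, so the condition
$M\le\ell/r$ always holds. The numbers $K$ decrease geometrically and there
are $O(\ln b)$ steps. The final length $\ell_*$ and the field
$h=(b\ell_*)^{-C}$ therefore satisfy
\begin{equation}\label{length}
\ln\ell_*\le\ln(1/h)\le C(\beta J+\ln^2b).
\end{equation}
In particular, all lengths, including $R$, are below $e^{b^2}$ when $b_0$ is
large.

We next check the negligible errors. The operators and positive parts in
Proposition~\ref{start} have norm at most $e^{b^5}$. One step forms sums of
products with a bounded number of factors. It replaces a norm bound $W$ by
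at most $(We^{b^2})^{C_3}$ and multiplies the errors by at most the same
amount. The exponent $C_3$ and the constant in the number $O(\ln b)$ of
steps are independent of $p$. All norms and accumulated factors are thus at
most $\exp(b^q)$, with $q$ independent of $p$. We fix $p>4q$.

It remains to estimate $\Upsilon$. The field $\nabla\theta$ is constant on
four triangles. Fill them with squares $F$ of side $\ell_*$ at mutual
distance $3r$. The remaining edges of the support form a set $\Gamma$, which
is a fraction $O(r/\ell_*+\ell_*/R)$ of it. Let $\alpha$ be $\nabla\theta$
along axis 3, and put $Y=\sum_FY_F(\alpha1_F)+j(\alpha1_\Gamma)$.
Equation~(\ref{S}) and (N2) give
\[
0\le\langle Y^\dagger Y\rangle\le\langle\cN[\xi(\alpha)^2]\rangle
+b^{-4}\|\alpha\|^2+b^C(r/\ell_*+\ell_*/R),
\]
up to a negligible error. The last term accounts for pairs of edges within
$2r$ of each other with one edge in $\Gamma$.

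The first derivative of $\Tr\rho(A)$ along $\alpha$ vanishes by a $\pi$
rotation about axis 1. By (N3), the expectation value on the right is
therefore $-\Upsilon$. Since $\|\alpha\|\le C$, we obtain
$\Upsilon\le Cb^{-4}$. Proposition~\ref{gap} now gives the zero-free disk
for every $\Delta\le h/4$. The difference $\ln^2(\beta+b_0)-\beta J$ is
bounded above by a constant depending on $U$. Equation~(\ref{length})
therefore allows $\Delta=c_Ue^{-C\beta J}$.

Now let $h$ be arbitrary again. The function $Z(h)$ is even and of
exponential type, so $Z(h)=Z(0)\prod_k(1+h^2/\lambda_k^2)$ with
$\lambda_k\ge\Delta$. Hence
\[
m(h)=\frac1{\beta|\Lambda|}\sum_k\frac h{h^2+\lambda_k^2}
\le\frac{2h}\Delta\,m(\Delta)\le\frac h\Delta .
\]
There is no spontaneous staggered magnetization whenever
$t_z\le c_Ue^{-CJ/T}$. This is Eq.~(\ref{main}), and the theorem is proved.

\section{Conclusions}

For every repulsion, the N\'eel temperature of the half-filled layered
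Hubbard model vanishes at least as fast as $J/\ln(t/t_z)$. In particular,
$T_N$ cannot be a nonincreasing function of $t_z$ on $0<t_z\le t$ unless it
is identically zero. The enhancement by anisotropy found in DMFT at weak
coupling~\cite{GSH} can therefore survive only over an intermediate range of
$t_z$. At $t_z=0$ the theorem bounds the staggered susceptibility by
$c_U^{-1}e^{CJ/T}$ at all temperatures. For an experiment at temperature
$T$, it shows that long-range order requires $t_z>c_Ut\,e^{-CJ/T}$.

The result is an upper bound. Its dependence on $t_z$, and on $U$ at strong
coupling, agrees with Refs.~\cite{CHN,Yasuda}, but we have not proved a
matching lower bound. We have not evaluated $C$ or $c_U$. Obtaining the
predicted coefficient, which involves the ground-state spin stiffness,
remains open.

\begin{thebibliography}{99}
\bibitem{GSH} A. Golubeva, A. Sotnikov, and W. Hofstetter, arXiv:1505.02733.
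\bibitem{Imriska} J. Imri\v{s}ka, E. Gull, and M. Troyer, arXiv:1509.08919.
\bibitem{Ibarra} E. Ibarra-Garc\'ia-Padilla {\it et al.}, arXiv:2006.02029.
\bibitem{Polyakov} A. M. Polyakov, Phys. Lett. B {\bf 59}, 79 (1975).
\bibitem{CHN} S. Chakravarty, B. I. Halperin, and D. R. Nelson,
Phys. Rev. B {\bf 39}, 2344 (1989).
\bibitem{Dare} A.-M. Dar\'e, Y. M. Vilk, and A.-M. S. Tremblay,
arXiv:cond-mat/9602083.
\bibitem{Yasuda} C. Yasuda {\it et al.}, arXiv:cond-mat/0312392.
\bibitem{LL} E. Langmann and J. Lenells, arXiv:2403.14768.
\bibitem{MS} A. Mishra and A. Senthilkumar, arXiv:2612.23527.
\bibitem{Chadha} N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and
E. Khalaf, arXiv:2611.03241.
\bibitem{MW} N. D. Mermin and H. Wagner, Phys. Rev. Lett. {\bf 17}, 1133
(1966).
\bibitem{KT} T. Koma and H. Tasaki, Phys. Rev. Lett. {\bf 68}, 3248 (1992).
\bibitem{OAI} OpenAI, preprints on two-dimensional classical $O(n)$ models,
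including {\it Exact mass asymptotics for the two-dimensional $O(4)$ lattice
model} (2026), github.com/openai/math.
\bibitem{DHY} J. Ding, F. Huang, and P. Yang, arXiv:2611.04908.
\bibitem{RMZT} C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi,
arXiv:2609.23942.
\bibitem{Hastings} M. B. Hastings, Phys. Rev. B {\bf 76}, 201102 (2007).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, Contemp. Math.
{\bf 717}, 93 (2018).
\bibitem{BR} O. Bratteli and D. W. Robinson, {\it Operator Algebras and
Quantum Statistical Mechanics 2} (Springer, 1997), Sec.~6.2.1.
\bibitem{LS} E. H. Lieb and A. D. Sokal, Commun. Math. Phys. {\bf 80}, 153
(1981).
\bibitem{Branden} P. Br\"and\'en, Adv. Math. {\bf 216}, 302 (2007).
\end{thebibliography}

\appendix

\section{Bounds on moments of the current}\label{appA}

We prove Lemma~\ref{moments} by induction on $k$.

{\it One factor.} By (N1) and (N2), in operator norm,
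\begin{equation}\label{contact}
\cN[\xi(\alpha)\xi(\gamma)]=\tfrac12\{j(\alpha),j(\gamma)\}
+O(b^C\|\alpha\|\|\gamma\|).
\end{equation}
Let $u,v$ be real functions with deep support. Up to terms $E_h$,
Eq.~(\ref{ward}) gives
\[
\cN[\xi^a(\nabla u)^2]\equiv0,\qquad
\cN[\xi^1(\nabla u)\xi^2(\nabla v)]\equiv-j^3(u\nabla v).
\]
The first relation and Eq.~(\ref{contact}) imply
$j^a(\nabla u)^2\preceq b^C\|\nabla u\|^2$. The second relation and the
Cauchy-Schwarz inequality then give
\begin{equation}\label{bloch}
\pm j^3(u\nabla v)\preceq b^C\|\nabla u\|\|\nabla v\| .
\end{equation}

It suffices to treat a real field $\alpha$ along one spin axis and one
direction $\mu$, on a rectangle with sides at most $s$. The layer of width
$Cr$ at its boundary contributes at most $b^C|\alpha|_*$ in norm. Cover the
rest by a smooth partition of unity $\chi_i$ whose sizes $s_i$ are a small
fixed multiple of their distances to the boundary. Then
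$\sum_is_i\le Cs\ln(2s)\le Csb^2$.

Apply Eq.~(\ref{bloch}) with $u=\chi_i\alpha$. Take $v$ to be the centered
coordinate $x_\mu$, cut off smoothly outside the support of $u$. Then
$\|\nabla u\|\|\nabla v\|\le C(s_i/s)|\alpha|_*$. Replacing the edge average
of $u$ by its value costs at most $Cb(s_i/s)|\alpha|_*$ in norm. Summing over
$i$ proves the case $k=1$.

{\it Several factors.} Let $s_i$ now be the size of the rectangle of
$\alpha_i$, and let $s_0=\min_is_i$. Use nested dyadic grids of sides
$s\ge4r$. Classify a tuple of edges by the largest $s$ at which its occupied
squares form a disconnected set, counting contact at a corner as a
connection. This classification depends only on the occupied squares of side
$s$.

The parents of these squares are connected. Hence there are at most
$C\max(1,s_0^2/s^2)$ configurations at scale $s$. For each configuration the
sum factorizes into two sums with fewer factors, on regions more than $2r$
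apart. Restriction to a square of side $s$ multiplies $|\alpha_i|_*$ by at
most $\min(1,s/s_i)$. Since $k\ge2$, induction and Eq.~(\ref{product}) bound
the total at scale $s$ by $b^C\prod_i|\alpha_i|_*$. There are $O(b^2)$
scales.

At most $s_0^2r^C$ tuples are connected at every scale. Their sum has norm
at most $b^Cs_0^2\prod_i\|\alpha_i\|_\infty\le b^C\prod_i|\alpha_i|_*$.

\section{Construction of the block variables}\label{appB}

We prove Lemma~\ref{block}. Fill $F$ with $O(M^2)$ squares $Q$ of side
$\ell$ at mutual distance $3r$. The remaining edges form a corridor
$\Gamma$, which is a fraction $O(1/M)$ of $F$.

{\it One square.} Write $\alpha_i1_Q=a_i+\alpha_i'$ with $a_i$ constant on
$Q$. We can arrange $|a_i|_*\le C/M$ and $|\alpha'_i|_*\le C/M^2$. Put
\[
y_i^Q=Y_Q(a_i)+j(\alpha_i'),\qquad
y^Q_{ik}=\cN[\xi(\alpha_i1_Q)\xi(\alpha_k1_Q)].
\]
Let $G_Q$ be the Gram matrix of the operators $(1,y_i^Q,y_{ik}^Q)$, with
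entries $y^\dagger y'$.

Define a second Hermitian matrix $\hat G_Q$. Its first row is
$(1,j(\alpha_i1_Q),y^Q_{ik})$. After deleting the first row and column it is
block diagonal, with blocks
\[
\cN[\xi(\alpha_i^*1_Q)\xi(\alpha_k1_Q)]+K(\alpha_i^*1_Q,\alpha_k)
+\eta_0\delta_{ik}\qquad\text{and}\qquad\eta_0\mathbf 1 ,
\]
where $\eta_0=(bd)^CM^{-3}$.

A combination of the $y_i^Q$ and $y_{ik}^Q$ has the form $Y_Q+E$, and
\[
(Y_Q+E)^\dagger(Y_Q+E)\le(1+M^{-1})Y_Q^\dagger Y_Q+(1+M)E^\dagger E .
\]
By Lemma~\ref{moments}, $E^\dagger E\preceq_Q(bd)^CM^{-4}$. The same lemma
bounds the right side of Eq.~(\ref{S}) by $(bd)^CM^{-2}$. Replacing $a_i$ by
$\alpha_i1_Q$ there costs at most $(bd)^CM^{-3}$. Therefore
\begin{equation}\label{gram}
\hat G_Q\equiv_QG_Q+\Pi_Q,\qquad\Pi_Q\ge0,
\end{equation}
and the first row and column of $\Pi_Q$ vanish.

{\it All squares.} Write $j_i=j(\alpha_i1_\Gamma)$. Define $\cL_01=1$ and
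\begin{align*}
\cL_0\,\xi(\alpha_i)&=\sum_Qy_i^Q+j_i,\\
\cL_0\,\xi(\alpha_i)\xi(\alpha_k)&=\sum_{Q\ne Q'}y_i^Qy_k^{Q'}
+\sum_Q\big(y_{ik}^Q+y_i^Qj_k+y_k^Qj_i\big)+j_ij_k\qquad(i\le k).
\end{align*}
Replacing $y_i^Q$ by $j(\alpha_i1_Q)$ changes these operators by null
operators. By (N2), the result differs from $\cN[P]$ only through pairs of
edges within $2r$ with one edge in $\Gamma$. Thus
$\cL P=\cL_0P+E_P\equiv_F\cN[P]$, where $E_P$ is linear in $P$ and
$\|E_P\|\le(bd)^C|P|/M$.

The corridor operators stand on the right in $\cL_0P$, and operators from
different squares commute. Hence
\[
(\cL_0P)^\dagger\cL_0P=V_P^\dagger\Big(\bigotimes_QG_Q\Big)V_P
\preceq_FV_P^\dagger\Big(\bigotimes_Q\hat G_Q\Big)V_P ,
\]
where $V_P$ is a column of corridor operators. The inequality follows from
Eq.~(\ref{gram}), because corridor operators lie outside every $Q^-$. The
first diagonal entries of $G_Q$ and $\hat G_Q$ are exactly $1$, so each term
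involves at most four squares.

Expand the right side and $\cN[P^*\star P]$ by assigning each factor to a
square or to $\Gamma$. The two expansions differ in three ways. In each case
we fix the squares or edges responsible and apply Lemma~\ref{moments}. A
factor that must avoid a fixed square $Q$ is written as
$\alpha_i-\alpha_i1_Q$.

(i) At least three factors, contracted or not, lie in one square. There are
$O(M^2)$ squares, and each contributes at most $b^CM^{-3}$.

(ii) An entry $\eta_0$ occurs, or a contraction lies in $\Gamma$. These terms
contribute at most $b^C(M^2\eta_0+M^{-1})$.

(iii) The uncontracted factors carry different standard kernels in the two
expansions. These kernels agree unless an edge of $\Gamma$ is within $2r$ of
another edge of the tuple. Use inclusion-exclusion over such pairs, and fix
the edges in the resulting clusters. A cluster has at most
$r^C(M\ell)^2/M$ positions. It contains at least two single-edge fields,
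each with $|\cdot|_*\le C/(M\ell)$. The total is at most $b^C/M$.

This proves Eq.~(\ref{lift}) for $\cL_0$ in place of $\cL$ in the
inequality. The Cauchy-Schwarz inequality with weights $1+M^{-1}$ and $1+M$
absorbs $E_P$.

\section{The initial stiffness}\label{appC}

We prove Proposition~\ref{start}. Let $u$ denote the map
$O\mapsto\beta[H,O]$. In the first two steps, operators are supported deep
in $F$, and $B$ is supported outside $F^-$.

{\it Thermal identities.} For a local, possibly odd, operator $v$ put
\[
\tilde v=\int dt\,e^{-t^2}\frac{\sin(b^3t)}{\pi t}\,e^{itH}ve^{-itH}.
\]
The time evolution of $v$ is bounded and analytic in a strip whose width
depends only on $U$~\cite{BR}. Shifting the contour shows that
$\|v-\tilde v\|$ is exponentially small in $b^3$.

Call a function \emph{admissible} if it is a combination of
$u^me^{\kappa u-\kappa'u^2}$ with $m\le2$, $|\kappa|\le1$, and
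$0\le\kappa'\le1$. Applied to $\tilde v$, it gives a time average with total
weight at most $e^{Cb^4}$ and Gaussian tails of width $O(b)$. By the
Lieb-Robinson bound, this average can be localized to range $r$ with
negligible error.

The KMS condition gives $\langle B(1-e^{-u})O\rangle=\langle[B,O]\rangle$.
Apply it to $u(1-e^{-u})^{-1}O$. This operator is a time average of
$(1+b^2u^2/\beta^2)^2O$ with a kernel bounded by $Ce^{-|t|/2b}$. Indeed, the
function $\beta\omega(1-e^{-\beta\omega})^{-1}(1+b^2\omega^2)^{-2}$ is
analytic and integrable for $|\im\omega|\le1/2b$. The commutator with $B$ is
therefore negligible. We obtain
\begin{equation}\label{KMS}
uO\equiv_F0,\qquad OO'\equiv_FO'e^{-u}O .
\end{equation}
The second relation is the KMS condition itself, for smoothed operators of
equal parity.

By the first relation, a time average on the scale $\beta$ changes an
operator only by a null operator. It also lets us move an admissible
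function from one factor of a product to the other, with $u\to-u$. To see
this, differentiate with respect to $\kappa$ or to real time. For real
admissible $g$ we thus have
\begin{equation}\label{square}
\tilde v_i^\dagger\,g(u)^2\tilde v_k\equiv_F
(g(u)\tilde v_i)^\dagger\,g(u)\tilde v_k ,
\end{equation}
and the right side is a positive matrix.

{\it Kinetic energy.} For a deep edge let
$k_e=c_x^\dagger c_y+{\rm h.c.}$ We claim that
\begin{equation}\label{kin}
\beta k_e\preceq_FC(\beta J+1).
\end{equation}
For $U\le1$ this follows from $\|k_e\|\le2$.

For $U>1$ take $v=c_{x\uparrow}n_{x\downarrow}$ or
$v=c^\dagger_{x\uparrow}(1-n_{x\downarrow})$. Then $v^\dagger v$ projects on
a doubly occupied or an empty site, and $[H,v]=-\frac U2v+O(1)$. The identity
\[
u+e^{-u}-1=\int_0^1(1-s)\,(ue^{-su/2})^2\,ds
\]
and Eqs.~(\ref{KMS}) and (\ref{square}) give
$\re(v^\dagger uv)\succeq_F-2$. The Cauchy-Schwarz inequality then yields
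$v^\dagger v\preceq_FC/U^2+C/(\beta U)$.

The operator $k_e$ has no matrix elements between states in which both sites
are singly occupied. Hence $k_e\le C/U+CU[(n_x-1)^2+(n_y-1)^2]$, and
Eq.~(\ref{kin}) follows.

{\it Second derivative.} Let $F_0$ be the square of deep edges. Let $a_i$ be
the six constant unit fields on $F_0$, and put $v_i=\xi(a_i)H$. The
second-order Dyson expansion contains
\[
\beta^2\int_0^1(1-s)\big[\tilde v_ie^{-su}\tilde v_k
+\tilde v_ke^{-su}\tilde v_i\big]ds .
\]
By Eq.~(\ref{KMS}), the second product is equivalent to
$\tilde v_ie^{-(1-s)u}\tilde v_k$. Together with (N3) this gives
\begin{equation}\label{duhamel}
\cN[\xi(a_i)\xi(a_k)]\equiv_F\beta^2\,\tilde v_i\frac{1-e^{-u}}u\tilde v_k
-\frac\beta4\delta_{ik}\sum_ek_e+O(1).
\end{equation}
The sum runs over the edges of $F_0$ in the direction of $a_i$. The last
term is an operator of small norm. It arises by applying the construction of
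Sec.~\ref{method} to the insertions of $v_i-\tilde v_i$.

Choose $g(u)=e^{-u/4-u^2/4}$. Then
\[
\frac{1-e^{-u}}u-g(u)^2=\int_0^1\Big[2e^{-u/2}\sinh^2\frac{su}4
+\frac{u^2}2e^{-u/2-su^2/2}\Big]ds
\]
is an integral of squares of admissible functions. Let $y_e$ be
$-\beta g(u)\,\partial H/\partial A_e$, localized to range $r$. The time
kernel of $g$ has bounded weight and integral one. Thus $\|y_e\|\le Cb$ and
$y_e\equiv_Fj_e$. Equations~(\ref{square})--(\ref{duhamel}) give, for
constant fields on $F_0$,
\[
y(a)^\dagger y(a)\preceq_F\cN[\xi(a^*)\xi(a)]+C(\beta J+1)\|a\|^2 .
\]

For a constant field on $F$ set
$Y_F(a)=y(a1_{F_0})+j(a1_{F\setminus F_0})$. Consider the pairs of edges in
$Y_F^\dagger Y_F$ with at least one edge outside $F_0$. A pair more than
$Cr$ apart is equivalent to the corresponding term of $\cN$, by (N2) and
$y_e\equiv j_e$. The other pairs contribute at most $b^C\|a\|^2/\ell$ in
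norm. This proves the proposition.

\section{Criterion for a Lee-Yang gap}\label{appD}

We prove Proposition~\ref{gap}. The first step rederives the zero-freeness
of Refs.~\cite{RMZT,MS} in the form needed here.

{\it Zero-free region.} The substitution
$c_{x\downarrow}\to\epsilon_xc^\dagger_{x\downarrow}$ turns $H$ into a real
spin-independent one-body term plus
\[
-\sum_x\big(Ud_x^\dagger d_x+z_xd_x^\dagger+w_xd_x\big),\qquad
d_x=c_{x\downarrow}c_{x\uparrow},\quad z_x=w_x=h .
\]
Use the normal-ordered coherent-state integral with $n$ time steps of length
$\tau=\beta/n$. Give each space-time point $i$ its own variables $z_i,w_i$.
Up to a constant factor the integral equals
\begin{equation}\label{Zn}
Z_n(z,w)=\prod_i\Big(1+\frac U\tau\partial_{z_i}\partial_{w_i}\Big)
\det\begin{pmatrix}\tau z&D\\-D^{T}&\tau w\end{pmatrix},
\end{equation}
with $D$ real and $z,w$ diagonal. For static sources it converges locally
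uniformly to the partition function as $n\to\infty$.

A complex one-body term $c^\dagger Vc$ in the original variables adds a
matrix of norm $\tau\|V\|$ inside the determinant. If
$\re z_i,\re w_i>\|V\|$, the total matrix has a positive Hermitian part, so
the determinant is nonzero.

The differential operators preserve this property~\cite{LS}. To see this,
let $P$ be multiaffine and zero-free on these half-planes. Then
$\partial_zP$ is zero-free or identically zero. In the first case
$\partial_w\partial_zP/P$ is the product of $\partial_zP/P$ and
$\partial_w\partial_zP/\partial_zP$. Each factor vanishes or has a positive
real part, so the product is never negative. We conclude that
\begin{equation}\label{free}
Z_n\ne0\qquad\text{if all }\re z_i,\ \re w_i>\|V\| .
\end{equation}
By Hurwitz's theorem this also holds in the limit $n\to\infty$.

For $V=0$, the polynomial $Z_n$ is invariant under
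$(z,w)\to(\zeta z,w/\zeta)$. It is therefore real stable in $(z,-w)$, that
is, nonzero when all these variables lie in the upper half-plane. A
multiaffine real stable polynomial satisfies
$\partial_iP\,\partial_kP-P\,\partial_i\partial_kP\ge0$ at all real
points~\cite{Branden}.

{\it Correlations in one layer.} Rotate the field, so that
$z_x=he^{i\vartheta_x}$ and $w_x=he^{-i\vartheta_x}$. At $\vartheta=0$ define
\[
g_{x-y}=\partial_{\vartheta_x}\partial_{\vartheta_y}\ln Z,\qquad
a_{x-y}=-\partial_{z_x}\partial_{z_y}\ln Z .
\]
The inequality just quoted shows that the $zz$ and $ww$ derivatives of
$\ln Z$ are nonpositive and the $zw$ derivatives are nonnegative. Hence
$0\le h^2a_x\le g_x$ for $x\ne0$. Also $0\le a_0\le C\beta^2$.

The twist defining $\Upsilon$ is equivalent to rotating the field by
$\theta$. A uniform rotation has no effect. Therefore
\begin{equation}\label{second}
\Upsilon=\frac12\sum_{x,y}g_{x-y}(\theta_x-\theta_y)^2
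\ge c\sum_{0<|x|\le R}g_x|x|^2 .
\end{equation}

For larger distances, conjugate $H$ by $\exp(\sum_x\kappa_xS_x^1)$, with
$\kappa_x=ch\,{\rm dist}(x_\mu,0)$ on the periodic lattice. Only the hopping
changes, by a matrix of norm at most $h/4$. Add a source
$-\zeta\sum_x\epsilon_xS_x^2$ and call the partition function
$Z_\kappa(\zeta)$. For $|\zeta|\le h/2$ it has no zeros by Eq.~(\ref{free}).
Moreover $Z_\kappa(0)=Z$ and $|Z_\kappa(\zeta)|\le Ze^{C\beta h|\Lambda|}$.
The Borel-Carath\'eodory inequality gives
$|\partial_\zeta^2\ln Z_\kappa(0)|\le C\beta|\Lambda|/h$.

Undoing the conjugation replaces $S_x^2$ by
$S_x^2\cosh\kappa_x\pm iS_x^3\sinh\kappa_x$. Take real parts and use the
rotation symmetry about axis 1. The diagonal terms are nonnegative, so
\[
\sum_{x\ne y}g_{x-y}\cosh(\kappa_x-\kappa_y)\le C\beta h|\Lambda| .
\]
For each displacement, a fixed fraction of the pairs satisfies
$|\kappa_x-\kappa_y|\ge ch|x_\mu-y_\mu|/2$. It follows that
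$g_x\le C\beta he^{-ch|x|}$.

Combine this bound with Eq.~(\ref{second}) and the Cauchy-Schwarz inequality.
Since $R\ge h^{-2}$, we find
\begin{equation}\label{small}
h\sum_x\sqrt{a_x}\le C\beta h+C\sqrt{\Upsilon\ln R}
+\sum_{|x|>R}\sqrt{g_x}\le\frac Cb<\frac12 .
\end{equation}

{\it Continuation to imaginary fields.} Fix all $w_i=h$ and regard $Z_n$ as a
real stable polynomial $P(z)$. At real points with $P\ne0$, put
$f_i=\partial_i\ln|P|$ and $B_{ik}=-\partial_i\partial_k\ln|P|\ge0$. Note
that $B_{ii}=f_i^2$.

Let $i,k,l$ be distinct, and shift $z_l$ by a real number $s$. The quantity
$\partial_iP\,\partial_kP-P\,\partial_i\partial_kP$, divided by the unshifted
$P^2$, becomes
\[
B_{ik}(1+f_ls)^2+(\partial_lB_{ik})\,s(1+f_ls)+B_{il}B_{lk}\,s^2 .
\]
This is nonnegative for all $s$. Its discriminant gives
\begin{equation}\label{riccati}
|\partial_lB_{ik}|\le2\sqrt{B_{ik}B_{il}B_{lk}} .
\end{equation}
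If indices coincide, Eq.~(\ref{riccati}) holds with equality because $P$ is
multiaffine.

Let $\Theta(s)=\max_i\sum_k\sqrt{B_{ik}}$, evaluated at $z_i=h+s$ for all
$i$. By Eq.~(\ref{riccati}), $|\Theta'|\le\Theta^2$ almost everywhere. Thus
$\Theta$ stays finite for $|s|<1/\Theta(0)$. Since $|f_i|\le\Theta$, the
polynomial has no zero in this interval.

Invariance under time translations and the Cauchy-Schwarz inequality in the
time variable give $\limsup_n\Theta(0)\le\sum_x\sqrt{a_x}$. By
Eq.~(\ref{small}), $Z_n(z,h)\ne0$ for uniform $z\in[-h,h]$ and large $n$. For
uniform sources $Z_n$ depends only on $zw$. Hence
$Z_n(i\lambda,i\lambda)\ne0$ for real $|\lambda|\le h$.

{\it Coupling the layers.} For the layered system, $Z_n(i\lambda,i\lambda)$
is a polynomial in $\lambda$ and $t_z$. It is even in $\lambda$, and its
leading coefficient in $\lambda$ is constant. By Eq.~(\ref{free}) it has no
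zeros when $|\im\lambda|>2|\im t_z|$.

For real $t_z$, its roots $\lambda_k(t_z)$ are therefore real. They are
continuous, and analytic except at finitely many points. They satisfy
$|\lambda_k'|\le2$, since otherwise a small imaginary shift of $t_z$ would
move a root into the zero-free region.

At $t_z=0$ the polynomial is a product over layers, so $|\lambda_k(0)|\ge h$.
For $t_z\le h/4$ we obtain $|\lambda_k(t_z)|\ge h/2$. Hurwitz's theorem
carries this bound to the limit $n\to\infty$, which proves
Proposition~\ref{gap}.

\end{document}
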